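\documentclass[12pt,oneside]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\providecommand{\abs}[1]{\left|#1\right|}
\providecommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[]{Principal eigenfunctions for fractional truncated Laplacians of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for all $s\in(0,1)$ and $1\le k\le N$, the fractional truncated Laplacian $\I_k^+$ has a positive principal eigenfunction, with the optimal regularity $C^{0,s}$, in every bounded strictly convex domain. We characterize the convex domains in which a positive eigenfunction, continuous up to the boundary, exists, and we also treat nonconvex domains.
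\end{abstract}

\section{Introduction}
Let $s\in(0,1)$ and let $\xi$ be a unit vector of $\R^N$. The derivative of order $2s$ of a function $u$ along $\xi$ is
\[ \I_\xi u(x)=C_s\int_0^{+\infty}\frac{\delta(u,x,\tau\xi)}{\tau^{1+2s}}\,d\tau,\qquad \delta(u,x,y)=u(x+y)+u(x-y)-2u(x), \]
with $C_s>0$ a normalizing constant. Maximizing over the set $\mathcal V_k$ of orthonormal $k$-frames, one obtains the fractional truncated Laplacian
\[ \I_k^+u(x)=\sup\Big\{\sum_{i=1}^k\I_{\xi_i}u(x)\colon\{\xi_i\}_{i=1}^k\in\mathcal V_k\Big\}, \]
introduced in \cite{BGT} and, for $k=1$, in \cite{DQR}. In a bounded domain $\Omega$, its principal eigenvalue in the sense of \cite{BNV} is
\begin{multline*}
\mu_k^+(\Omega)=\sup\{\mu\colon\exists v\in LSC(\Omega)\cap L^\infty(\R^N),\ v\ge0\text{ in }\R^N,\\ v>0\text{ and }\I_k^+v+\mu v\le0\text{ in }\Omega\}.
\end{multline*}
We ask whether this number is a true eigenvalue, that is, whether there is $\psi\in C(\R^N)$ such that
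\begin{equation}\label{eigen}
\begin{cases}
\I_k^+\psi+\mu_k^+(\Omega)\psi=0,\quad\psi>0&\text{in }\Omega\\
\psi=0&\text{in }\R^N\setminus\Omega.
\end{cases}
\end{equation}

Birindelli, Galise and Schiera \cite[Theorem 8.1]{BGS} found a solution $\psi\in C^{0,2s-1}$ when $k=1$, $s>\frac12$ and $\Omega$ is uniformly convex. Barrios, Del Pezzo, Quaas and Rossi \cite{BDQR} gave another proof of existence, again for $k=1$ and $s>\frac12$. Both arguments rest on a H\"older estimate for equations with bounded right hand side, and use that the exponent of the one dimensional fundamental solution $\abs{x}^{2s-1}$ is positive. Related nonlocal operators are studied in \cite{Sch,BGSire}. For the local truncated Laplacians, eigenfunctions in strictly convex domains were constructed in \cite{BGI1,BGI2}, also for $k=1$.

The following results hold for \emph{every} $s\in(0,1)$ and, unless otherwise stated, for \emph{every} $1\le k\le N$.

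First, \eqref{eigen} has a solution $\psi\in C^{0,s}(\R^N)$ in any bounded strictly convex domain, and the exponent $s$, which is larger than $2s-1$, cannot be improved (Theorem \ref{main}).

Second, we settle the question for all bounded convex domains. For a compact convex set $F$, let $\mu_k^+(F)$ be the principal eigenvalue of its relative interior, computed within its affine hull, with $\mu_k^+(F)=+\infty$ if $\dim F<k$. Then \eqref{eigen} is solvable \emph{if and only if}
\begin{equation}\label{G}
\mu_k^+(F)>\mu_k^+(\Omega)\quad\text{for every compact convex set }F\subset\partial\Omega
\end{equation}
(Theorem \ref{iff}). This condition holds if $\Omega$ is strictly convex, if it is of class $C^1$, or if $k=N$. It fails in a half ball whenever $k<N$ (Corollary \ref{half}).

Third, for $k=1$ convexity is necessary, so that the answer is complete among all bounded domains. For $k<N$ and $\Omega$ of class $C^2$, with principal curvatures $\kappa_1\le\dots\le\kappa_{N-1}$, the condition $\kappa_1+\dots+\kappa_k>0$ is sufficient and $\kappa_1+\dots+\kappa_k\ge0$ is necessary. For $k=N$ a solution exists in every bounded Lipschitz domain. We do not decide the nonconvex case in which $\kappa_1+\dots+\kappa_k$ has minimum zero, and we do not discuss simplicity.

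Our proof does not require the solution operator to be compact. We construct a weighted H\"older seminorm $[\,\cdot\,]$ for which the solutions of $\I_k^+u=-g$ satisfy
\[ [u]\le\Lambda^{-1}[g]+\text{a lower order term},\qquad\text{with }\Lambda>\mu_k^+(\Omega). \]
Replacing compactness by an inequality of this type is an old idea, see \cite{DF,LY} and, for nonlinear maps, \cite{Nus}. We obtain it by the doubling of variables of Ishii and Lions \cite{IL}, used for nonlocal equations in \cite{BCI,BGSire}. The difficulty is that the optimal frame may be orthogonal to the segment joining the two points. In that case we tilt the frame at one of the points by an angle comparable to their distance. The resulting gain stays bounded as the points approach each other, but it is enough to move $\Lambda$ beyond the principal eigenvalue. Criteria for the existence of eigenfunctions without compactness are known for linear operators with integrable kernels, see \cite{Cov}.

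\medskip

Section \ref{sec:prelim} collects preliminary facts. Barriers are built in Section \ref{sec:barriers}, and the weighted estimate is proved in Section \ref{sec:holder}. They are combined in Section \ref{sec:existence} to solve \eqref{eigen}. Section \ref{sec:necessary} contains the necessary conditions, and Section \ref{sec:ball} the example of the half ball.

\section*{Notations}
\renewcommand{\arraystretch}{1.3}
\noindent\begin{tabular}{cp{0.8\textwidth}}
$\Omega$, $D$ & a bounded domain of $\R^N$ and its diameter\\
$d(x)$ & distance from $x$ to $\R^N\setminus\Omega$\\
$\chi_A$ & characteristic function of $A$\\
$\nu$ & the measure $C_s\abs\tau^{-1-2s}d\tau$ on $\R$\\
$\I_\Xi$ & $=\sum_{i=1}^k\I_{\xi_i}$, for a frame $\Xi=\{\xi_i\}\in\mathcal V_k$\\
$C_0(\Omega)$ & functions in $C(\R^N)$ which vanish outside $\Omega$\\
$\mathcal P(\Omega)$ & functions which vanish outside $\Omega$ and which, in $\Omega$, are continuous and lie between two positive constants\\
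$J_\rho v$ & convolution of $v$ with a standard mollifier supported in $B_\rho(0)$\\
$\kappa_i$ & principal curvatures of $\partial\Omega$ in nondecreasing order, positive for a ball
\end{tabular}

\section{Preliminaries}\label{sec:prelim}
Equations and inequalities are meant in the viscosity sense of \cite[Definition 2.1]{BGS}: if $\varphi\in C^2(B_\rho(x))$ touches $u$ at $x$, the operator is evaluated on the function equal to $\varphi$ in $B_\rho(x)$ and to $u$ elsewhere. We use the following results of \cite{BGS}.
\begin{enumerate}
\item[(F1)] (Theorem 4.1.) Let $f\in C(\Omega)$, and let $u\in USC(\overline\Omega)$, $v\in LSC(\overline\Omega)$ be bounded in $\R^N$. If $\I_k^+u\ge f\ge\I_k^+v$ in $\Omega$ and $u\le0\le v$ outside $\Omega$, then $u\le v$.
\item[(F2)] (Lemmas 5.1 and 5.4.) Between a subsolution and a supersolution of $\I_k^+u=f$ which belong to $C_0(\Omega)$ there is a solution in $C_0(\Omega)$. Solutions are stable under uniform convergence of $u$ and $f$.
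\item[(F3)] (Proposition 4.7 and Corollary 4.10.) If $0\le u\in C_0(\Omega)$, $u\not\equiv0$ and $\I_k^+u\le0$ in $\Omega$, then $u>0$ in $\Omega$. In each ball $B\subset\Omega$ one has $u\ge c\operatorname{dist}(\cdot,\partial B)^s$ for some $c>0$.
\item[(F4)] (Theorem 6.2, Proposition 6.3 and Lemma 6.7.) Define $\bar\mu_k^+$ like $\mu_k^+$, requiring in addition that $\inf_\Omega v>0$. Then $0<\bar\mu_k^+<+\infty$, and $\bar\mu_k^+=\mu_k^+$ in convex domains. For $\mu<\bar\mu_k^+$ the maximum principle holds: a bounded $u\in USC(\overline\Omega)$ with $\I_k^+u+\mu u\ge0$ in $\Omega$ and $u\le0$ outside $\Omega$ is nonpositive.
\end{enumerate}
Since $\Omega$ contains a ball, it follows that $0<\mu_k^+(\Omega)<+\infty$. By scaling, $\mu_k^+(t\Omega)=t^{-2s}\mu_k^+(\Omega)$.

We also need two explicit solutions, see \cite{BV} and \cite[Lemma 4.8]{BGS}. If $\ell$ is affine, then $\I_\xi\ell_+^s=0$ in $\{\ell>0\}$ for every $\xi$. Moreover, for a suitable $c_{k,s}>0$,
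\begin{equation}\label{torsion}
T_R(x):=c_{k,s}(R^2-\abs x^2)_+^s\quad\text{satisfies}\quad\I_\xi T_R=-\tfrac1k\ \text{ in }B_R(0)\text{ for every }\xi.
\end{equation}

Below, ``touched'' means locally touched by a $C^2$ function. If a bounded Borel function $u$ is touched from above at $x$, the integral $\I_\xi u(x)$ is well defined in $[-\infty,+\infty)$. If it is touched from below, the integral is well defined in $(-\infty,+\infty]$.

\begin{lemma}\label{pointwise}
If a supersolution of $\I_k^+u=f$ is touched from below at $x$, then $\I_\Xi u(x)\le f(x)$ for every frame $\Xi$. If a subsolution $u\in C_0(\Omega)$ is touched from above at $x$, then $\I_\Xi u(x)\ge f(x)$ for some frame $\Xi$.
\end{lemma}
\begin{proof}
Let $u_\rho$ be equal to the test function in $B_\rho(x)$ and to $u$ elsewhere. As $\rho\downarrow0$, $\I_\Xi u_\rho(x)$ converges monotonically to $\I_\Xi u(x)$, which gives the first claim. For the second, the sets $\{\Xi\colon\I_\Xi u_\rho(x)\ge f(x)\}$ are compact, nonempty and nested, so they have a common element.
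\end{proof}

In the spirit of Calabi's barrier inequalities \cite{Cal}, we say that $\I_k^+v\le f$ holds \emph{strongly} at $x$ if $v$ is touched from above at $x$ and $\I_\Xi v(x)\le f(x)$ for every $\Xi$. For functions continuous in $\Omega$, strong inequalities imply viscosity ones. They can be added to each other and, by Lemma \ref{pointwise}, to viscosity inequalities of the same sign. A strong inequality at $x$ is inherited by any function $\tilde v\le v$ with $\tilde v(x)=v(x)$.

\begin{remark}\label{ratio}
Let $u\in C_0(\Omega)$ satisfy $\I_k^+u+\mu u\ge0$ near $x\in\Omega$. Let $h\ge0$ be smooth and bounded, with $\I_k^+h+\mu h\le0$ at $x$, and let $v\in\mathcal P(\Omega)$ satisfy $\I_k^+v+\mu v\le-c<0$ strongly at $x$. Then $(u-h)/v$ cannot attain a positive maximum $t$ over $\Omega$ at $x$. Otherwise $u\le h+tv$ in $\R^N$ with equality at $x$, against Lemma \ref{pointwise}.
\end{remark}

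\begin{lemma}\label{moll}
Let $v,g\in LSC(\R^N)$ be bounded, nonnegative and zero outside $\Omega$. If $\I_k^+v\le-g$ in $\Omega$, then $\I_k^+J_\rho v\le-J_\rho g$ in $\{d>\rho\}$.
\end{lemma}
\begin{proof}
The function $v_h(x)=\min_y\{v(y)+\abs{x-y}^2/h\}$ is semiconcave, hence touched from below at almost every $x$. For such $x$, let $y$ be a minimizer. Then $\abs{x-y}\le C\sqrt h$ and $v_h(x+\cdot)-v_h(x)\le v(y+\cdot)-v(y)$. If $d(x)>C\sqrt h$, Lemma \ref{pointwise} yields
\[ \I_\Xi v_h(x)\le\I_\Xi v(y)\le-\inf\{g(z)\colon\abs{z-x}\le C\sqrt h\}. \]
Since $\delta(v_h,x,\tau\xi)\le C_h\min\{1,\tau^2\}$, Tonelli's theorem gives $\I_\Xi J_\rho v_h=J_\rho\I_\Xi v_h$. As $h\downarrow0$, the infimum above increases to $g(x)$, and $J_\rho v_h\to J_\rho v$ in $C^2(\R^N)$.
\end{proof}

The lemma applies to the functions $v$ in the definition of $\mu_k^+(\Omega)$, since they can be replaced by $v\chi_\Omega$.

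\begin{lemma}\label{faces}
Let $F$ be a compact convex set with $\dim F\ge k$.
\begin{enumerate}
\item[(i)] If $0<\lambda<\mu_k^+(F)$, there is a smooth function $v$ on the affine hull of $F$, bounded together with its derivatives, such that $\inf v>0$ and $\I_k^+v+\lambda v<0$ on $F$.
\item[(ii)] If $F\subset\Omega$, then $\mu_k^+(F)>\mu_k^+(\Omega)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Mollify a positive supersolution for some $\lambda'\in(\lambda,\mu_k^+(F))$, dilate it slightly about a relative interior point of $F$, and add a small constant.

(ii) For some $t>1$, a copy of $F$ dilated by the factor $t$ lies in $\Omega$. Restricting mollified supersolutions to its affine hull, we get $\mu_k^+(\Omega)\le t^{-2s}\mu_k^+(F)$.
\end{proof}

\begin{remark}
Condition \eqref{G} is trivially true if $k=N$ or if $\Omega$ is strictly convex. It also holds if $\Omega$ is convex and $C^1$. Indeed, a compact convex $F\subset\partial\Omega$ lies in a supporting hyperplane, a small translation along the inner normal moves it into $\Omega$, and Lemma \ref{faces}(ii) applies.
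\end{remark}

\section{Barrier functions}\label{sec:barriers}
The geometry of the domain enters the existence proof only through the following property.

\begin{definition}
We say that $\Omega$ admits barriers of exponent $\gamma\in(0,1)$ if there are constants $\lambda>\mu_k^+(\Omega)$, $d_0>0$, $C>0$ and functions $b_\eta$, $0\le\eta\le d_0$, continuous in $\Omega$ and zero outside, such that
\begin{gather}
C^{-1}(d+\eta)^\gamma\le b_\eta\le C(d+\eta)^\gamma\quad\text{in }\Omega,\label{b1}\\
\I_k^+b_\eta+\lambda b_\eta\le0\quad\text{strongly in }\{0<d<d_0\}.\label{b2}
\end{gather}
\end{definition}

We normalize barriers by replacing $b_\eta$ with $\min\{1,Cd_0^{-\gamma}b_\eta\}$. The new function satisfies the inequality in \eqref{b2} at the points of $\Omega$ where it is less than $1$. At the other points of $\Omega$ it has a global maximum, so that $\I_k^+b_\eta\le-k\nu(\{\abs\tau>D\})$. After decreasing $d_0$, we can therefore assume that $K=\{d\ge d_0\}$ is nonempty and that, for some $c>0$,
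\begin{equation}\label{b3}
b_\eta\le1,\qquad\I_k^+b_\eta+\lambda b_\eta\le\lambda\chi_K\quad\text{and}\quad\I_k^+b_\eta\le-c\,b_\eta\quad\text{strongly in }\Omega.
\end{equation}

\begin{proposition}\label{bconvex}
A convex domain $\Omega$ satisfying \eqref{G} admits barriers of some exponent. If $\partial\Omega$ contains no convex set of dimension $k$, it admits barriers of exponent $s$.
\end{proposition}
\begin{proof}
For a unit vector $n$ let
\[ \ell_n(x)=\max_{y\in\overline\Omega}\langle y-x,n\rangle,\qquad F_n=\overline\Omega\cap\{\ell_n=0\}. \]
Then $d=\min_n\ell_n$ in $\Omega$, and the faces $F_n$ cover $\partial\Omega$. If $x\in F_n$ and $\xi$ is not parallel to the affine hull of $F_n$, one of the half lines $\{x\pm\tau\xi\colon\tau>0\}$ misses $\overline\Omega$. In that case, if $x_j\to x$ and $\xi^j\to\xi$, Fatou's lemma gives
\begin{equation}\label{fatou}
\nu(\{\abs\tau<\rho\colon x_j+\tau\xi^j\notin\Omega\})\to+\infty\quad\text{for every }\rho>0.
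\end{equation}

We begin with the second statement, and take $b_\eta=(d+\eta)^s\chi_\Omega$. Given $x\in\Omega$, choose $n$ with $\ell_n(x)=d(x)$. Comparing $b_\eta$ with $(\ell_n+\eta)_+^s$, we find
\[ \frac{\I_\Xi b_\eta(x)}{b_\eta(x)}\le-\sum_{i=1}^k\int_{\{x+\tau\xi_i\notin\Omega\}}(1+a_i\tau)_+^s\,d\nu,\qquad a_i=-\frac{\langle\xi_i,n\rangle}{d(x)+\eta}. \]
The sum tends to $+\infty$ as $d(x)\to0$, uniformly in $\Xi$ and $a_i\in\R$. To see this, take sequences along which the points and the frames converge, and the $a_i$ converge in $[-\infty,+\infty]$. If some $\abs{a_i}\to\infty$, the integral over $\abs\tau>D$ diverges. Otherwise all the integrands exceed $\frac12$ on a fixed interval $(-\rho,\rho)$, and \eqref{fatou} applies to some $i$, because all faces have dimension less than $k$. Thus \eqref{b2} holds for any $\lambda$, provided $d_0$ is small.

Now assume only \eqref{G}. Fix $n$ and $\lambda_n\in(\mu_k^+(\Omega),\mu_k^+(F_n))$. If $\dim F_n<k$, let $v=1$. Otherwise let $v$ be the function of Lemma \ref{faces}(i), composed with the orthogonal projection onto the affine hull of $F_n$. We claim that, for some $h_n>0$,
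\begin{equation}\label{cap}
\I_k^+(v\chi_\Omega)+\lambda_nv\le0\quad\text{in }\Omega\cap\{\ell_n<h_n\}.
\end{equation}
If not, the inequality fails along points $x_j\to x\in F_n$ and frames $\Xi_j\to\Xi$. Since $\inf v>0$, \eqref{fatou} forces all the vectors of $\Xi$ to be parallel to $F_n$. Using $v\chi_\Omega\le v$, we then obtain $\I_\Xi v(x)+\lambda_nv(x)\ge0$, a contradiction.

For $n'$ close to $n$ we have $\Omega\cap\{\ell_{n'}<h_n/2\}\subset\{\ell_n<h_n\}$. Hence there are $h>0$, $\lambda'>\mu_k^+(\Omega)$, finitely many closed sets $S_j$ covering the unit sphere, and functions $v_j$, such that \eqref{cap} holds with $v_j,\lambda',h$ for all $n\in S_j$. Choose $\eps\in(0,1)$ with $\lambda:=(1-\eps)\lambda'>\mu_k^+(\Omega)$, and set
\[ B_{j,n}=(\ell_n+\eta)_+^{s\eps}\,(v_j\chi_\Omega)^{1-\eps},\qquad b_\eta=\min_j\min_{n\in S_j}B_{j,n}. \]
The inequality $\alpha^\eps\beta^{1-\eps}\le\eps\alpha+(1-\eps)\beta$ gives, in $\Omega\cap\{\ell_n<h\}$,
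\[ \frac{\I_\Xi B_{j,n}}{B_{j,n}}\le\eps\frac{\I_\Xi(\ell_n+\eta)_+^s}{(\ell_n+\eta)^s}+(1-\eps)\frac{\I_\Xi(v_j\chi_\Omega)}{v_j}\le-\lambda. \]
Clearly \eqref{b1} holds with $\gamma=s\eps$. A pair $(j,n)$ which realizes the minimum at $x$ satisfies $\ell_n(x)\le C(d(x)+\eta)$. This is less than $h$ when $d(x)$ and $\eta$ are small, and \eqref{b2} follows.
\end{proof}

\begin{proposition}\label{bcurv}
If $k<N$, $\Omega$ is $C^2$ and $\kappa_1+\dots+\kappa_k>0$ on $\partial\Omega$, then $\Omega$ admits barriers of some exponent.
\end{proposition}
\begin{proof}
Let $\varrho\in C^2(\R^N)$ be bounded, positive exactly in $\Omega$, equal to the signed distance near $\partial\Omega$, and such that $\norm{D^2\varrho}\le2H$. We take $b_\eta=(\varrho+\eta)_+^\gamma\chi_\Omega$. Given $x\in\Omega$ and a frame $\Xi$, put
\[ t=\varrho(x)+\eta,\qquad\theta=\max_i\abs{\langle D\varrho(x),\xi_i\rangle},\qquad m_i(\tau)=t^{-1}(\varrho(x+\tau\xi_i)+\eta)_+. \]
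We claim that for small $t$ there is $r>0$, with $r^2\le Ct$ and $\theta r\le Ct$, such that some $m_i$ vanishes on $[r,2r]$ or on $[-2r,-r]$. If $\theta^2\ge16Ht$, Taylor's formula shows that $r=2t/\theta$ works. Otherwise $\Xi$ is close to a frame tangent to $\partial\Omega$ at the point nearest to $x$. The trace of $D^2\varrho$ on a tangent frame is at most $-(\kappa_1+\dots+\kappa_k)$. So, for some $i$ and a constant $c>0$ depending only on $\varrho$ and $k$, we have $\langle D^2\varrho\,\xi_i,\xi_i\rangle\le-2c$ in $B_c(x)$, and $r=\sqrt{t/c}$ works.

Since $(1+h)_++(1-h)_+\le2+h^2$, we also have $m_i(\tau)+m_i(-\tau)\le2(1+C\tau^2/r^2)$ for every $i$. By the concavity of $m\mapsto m^\gamma$, for $\gamma<s$,
\[ r^{2s}\frac{\I_\Xi b_\eta(x)}{b_\eta(x)}\le2k\int_0^{+\infty}\big((1+C\tau^2)^\gamma-1\big)d\nu+\int_1^2\big((2+2C\tau^2)^\gamma-2\big)d\nu. \]
The right hand side tends to $-\nu([1,2])$ as $\gamma\to0$. Fix $\gamma$ for which it is negative. Since $r\to0$ as $t\to0$, \eqref{b2} holds for any $\lambda$ if $d_0$ is small.
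\end{proof}

We say that $\Omega$ satisfies the \emph{exterior corkscrew condition} if there is $R\ge1$ such that, for all $z\in\partial\Omega$ and $r>0$, some ball $B_r(p)$ with $\abs{p-z}\le Rr$ is disjoint from $\Omega$. Bounded Lipschitz domains have this property.

\begin{proposition}\label{bN}
If $k=N$ and $\Omega$ satisfies the exterior corkscrew condition, then $\Omega$ admits barriers of some exponent.
\end{proposition}
\begin{proof}
Let $\phi(x)=\min\{1,(2\abs x)^{-P}\}$ and $\abs x\ge1$. We always have $\delta(\phi,x,\tau\xi)\ge-2\phi(x)$. By the convexity of $t\mapsto t^{-P/2}$, we also have $\delta(\phi,x,\tau\xi)\ge-P\phi(x)\tau^2/\abs x^2$ for $0<\tau\le\abs x/2$. Up to a sign, every frame contains a vector with $\langle x,\xi_i\rangle\le-\abs x/\sqrt N$, and then
\[ \phi(x+\tau\xi_i)\ge\Big(1-\frac3{4N}\Big)^{-P/2}\phi(x)\quad\text{for }\frac{\abs x}{2\sqrt N}\le\tau\le\frac{\abs x}{\sqrt N}. \]
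This factor grows exponentially in $P$. We can thus fix $P\ge1$ such that $\I_\Xi\phi(x)\ge\abs x^{-2s}\phi(x)$ for all $\abs x\ge1$ and all $\Xi$.

Let $\Phi(x)=\abs x^\gamma(1-\phi(x))$ and $A=\{1\le\abs x\le2R+2\}$. As $\gamma\to0$, $\I_\Xi\Phi\to-\I_\Xi\phi$ uniformly in $A\times\mathcal V_N$. Hence $\I_N^+\Phi\le-c\Phi$ in $A$ for small $\gamma$. For $x\in\Omega$ define
\[ b_\eta(x)=\inf\Big\{r^\gamma\Phi\Big(\frac{x-p}r\Big)\colon r>0,\ r\ge\eta,\ B_r(p)\cap\Omega=\emptyset\Big\}. \]
Every competitor has $\abs{x-p}\ge d(x)+r$, so its value is at least $\frac12(d(x)+r)^\gamma$. A corkscrew ball of radius $d(x)+\eta$ gives
\[ b_\eta(x)\le(R+1)^\gamma\big(1-(2R+2)^{-P}\big)(d(x)+\eta)^\gamma. \]
This proves \eqref{b1}. The competitors with $(x-p)/r\notin A$ have value at least $(1-(4R+4)^{-P})(d(x)+\eta)^\gamma$, which is strictly larger if $\gamma$ is small. Therefore, locally in $x$, the infimum is a minimum over a compact family, and $b_\eta$ is continuous in $\Omega$. A minimizer has $(x-p)/r\in A$ and $r\le C(d(x)+\eta)$. So $\I_N^+b_\eta\le-cr^{-2s}b_\eta$ strongly at $x$, and \eqref{b2} follows.
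\end{proof}

Barriers allow us to regularize supersolutions up to the boundary.

\begin{lemma}\label{super}
If $\Omega$ admits barriers and $0<\mu<\mu_k^+(\Omega)$, there is $v\in\mathcal P(\Omega)$ such that $\I_k^+v+\mu v\le0$ strongly in $\Omega$. In particular $\bar\mu_k^+(\Omega)=\mu_k^+(\Omega)$.
\end{lemma}
\begin{proof}
Let $v_0$ be a positive supersolution for some $\mu'\in(\mu,\mu_k^+(\Omega))$, zero outside $\Omega$. There is $c>0$ such that $J_\rho v_0\ge c$ on $K$ for all $\rho<d_0/2$. By Lemma \ref{moll} and \eqref{b3},
\[ V=J_\rho v_0+\lambda^{-1}c(\mu'-\mu)\,b_{d_0} \]
satisfies $\I_k^+V+\mu V\le0$ strongly in $\{d>\rho\}$. In $\Omega$ it lies between two positive constants independent of $\rho$. Choose $A$ with $Ab_\eta>V$ on $K$ for all $\eta$ and $\rho$. Then choose $\eta=\rho>0$ so small that $Ab_\eta<V$ in $\{0<d\le\rho\}$, and take $v=\min\{V,Ab_\eta\}$.
\end{proof}

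\section{A weighted H\"older estimate}\label{sec:holder}
Given $\gamma\in(0,1)$ and $w\in\mathcal P(\Omega)$, we set, for nonnegative $u\in C_0(\Omega)$,
\[ [u]=\sup\Big\{\frac{u(x)-u(y)}{w(x)\abs{x-y}^\gamma}\colon x\in\Omega,\ y\in\R^N,\ y\ne x\Big\}. \]
This quantity is subadditive, positively homogeneous, and comparable to the seminorm of $C^{0,\gamma}(\R^N)$.

\begin{theorem}\label{key}
Let $\Omega$ admit barriers and let $\gamma\in(0,1)$. There are $w\in\mathcal P(\Omega)$, $\Lambda>\mu_k^+(\Omega)$ and $C_*>0$ with the following property. If $u,g\in C_0(\Omega)$ are nonnegative, $\I_k^+u=-g$ in $\Omega$ and $u\le Md^\gamma$, then
\[ [u]\le\max\{\Lambda^{-1}[g],\,C_*M\}. \]
\end{theorem}
\begin{proof}
We write $\mu^+=\mu_k^+(\Omega)$.

\textit{Step 1. Choice of the weight.} For a function $m$ of one variable let
\[ \mathcal D(m)=\int_0^{+\infty}(m(\tau)+m(-\tau)-2)\,d\nu. \]
Put $a=1/(2D)$ and
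\[ m_0(\tau)=\tfrac12\big((1+a\tau)^\gamma+(1-a\tau)^\gamma\big)\ \text{ if }\abs\tau\le D,\qquad m_0(\tau)=0\ \text{ otherwise}. \]
Then $m_0(0)=1$ and, by strict concavity, $m_0<1$ elsewhere. Since $\nu$ has infinite mass, $\mathcal D(m_0^{1/\eps})\to-\infty$ as $\eps\downarrow0$. Fix $0<\eps<\min\{1,\mu^+\}$ such that
\begin{equation}\label{epsilon}
\mathcal D(m_0^{1/\eps})\le-\mu^+-3.
\end{equation}
Let $v$ be given by Lemma \ref{super} for $\mu=\mu^+-\eps$, and set
\[ w=v^{1-\eps},\qquad\Lambda=\mu^++\eps. \]
For $x\in\Omega$, $x'\in\R^N$ and any number $m\ge0$, Young's inequality gives
\begin{equation}\label{young}
m\frac{w(x')}{w(x)}-1\le(1-\eps)\Big(\frac{v(x')}{v(x)}-1\Big)+\eps(m^{1/\eps}-1).
\end{equation}

\textit{Step 2. Doubling the variables.} Let $L>\max\{\Lambda^{-1}[g],C_*M\}$ and suppose by contradiction that $[u]>L$. The function $u(x)-u(y)-Lw(x)\abs{x-y}^\gamma$ is upper semicontinuous in $\R^N\times\R^N$, and is positive on a nonempty bounded set. So it has a positive maximum at some $(x,y)$, with $x\in\Omega$. Let $z=y-x$ and $r=\abs z>0$. From $Lw(x)r^\gamma<Md(x)^\gamma$ we get
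\begin{equation}\label{small}
r\le(C_*\inf\nolimits_\Omega w)^{-1/\gamma}d(x).
\end{equation}
We shall need $r/d(x)$, and hence $r$, to be smaller than some constants independent of $u,g,M,L$. We choose $C_*$ so large that \eqref{small} ensures this. In particular $y\in\Omega$.

For all $x',y'\in\R^N$,
\begin{equation}\label{max}
\big(u(x')-u(x)\big)-\big(u(y')-u(y)\big)\le L\big(w(x')\abs{y'-x'}^\gamma-w(x)r^\gamma\big).
\end{equation}
Thus $u$ is touched from below at $y$. It is touched from above at $x$, because $w$ is. By Lemma \ref{pointwise} there is a frame $\Xi=\{\xi_i\}$ such that
\begin{equation}\label{subtract}
g(y)-g(x)\le\I_\Xi u(x)-\I_{\Xi'}u(y)\quad\text{for every frame }\Xi',
\end{equation}
and all the directional integrals involved are finite. Taking $x'=x+\tau\xi_i$, $y'=y+\tau\xi_i$ in \eqref{max}, and $m=1$ in \eqref{young}, we obtain
\begin{equation}\label{parallel}
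\I_{\xi_i}u(x)-\I_{\xi_i}u(y)\le Lr^\gamma\I_{\xi_i}w(x)\le Lr^\gamma w(x)(1-\eps)\frac{\I_{\xi_i}v(x)}{v(x)}.
\end{equation}
We will improve this bound for one index $i$, and deduce
\begin{equation}\label{goal}
g(y)-g(x)\le-\Lambda Lw(x)r^\gamma,
\end{equation}
which contradicts $\Lambda L>[g]$. Write $z/r=p+q$, with $p$ in the span of $\Xi$ and $q$ orthogonal to it. The constant $\theta\in(0,1)$ below is fixed in Step 3.

\textit{Step 3. The case $\abs p\le\theta$.} Let $e=q/\abs q$ and
\[ \zeta_\pm=\sqrt{1-a^2r^2}\,\xi_1\pm ar\,e. \]
Both $\Xi_\pm=\{\zeta_\pm,\xi_2,\dots,\xi_k\}$ are orthonormal frames. Define
\[ m(\tau)=\frac1{2r^\gamma}\sum_\pm\abs{z+\tau(\zeta_\pm-\xi_1)}^\gamma\ \text{ if }\abs\tau\le D,\qquad m(\tau)=0\ \text{ otherwise}. \]
The vector $r^{-1}(z+\tau(\zeta_\pm-\xi_1))$ differs from $(1\pm a\tau)e$ by an affine function of $\tau$ with coefficients $O(\theta+r)$, and $1\pm a\tau\ge\frac12$ on $[-D,D]$. Hence $m(0)=1$ and $\norm{m-m_0}_{C^2([-D,D])}=O(\theta+r)$. By \eqref{epsilon} we can fix $\theta$ so that $\mathcal D(m^{1/\eps})\le-\mu^+-2$ whenever $r\le\theta$.

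Use \eqref{max} with $x'=x+\tau\xi_1$ and $y'=y+\tau\zeta_\pm$, and average over the two signs. Since $w(x')=0$ for $\abs\tau>D$, the right hand side becomes $Lr^\gamma(m(\tau)w(x')-w(x))$ for every $\tau$. Applying \eqref{young} and integrating, we get
\[ \I_{\xi_1}u(x)-\frac12\sum_\pm\I_{\zeta_\pm}u(y)\le Lr^\gamma w(x)\Big((1-\eps)\frac{\I_{\xi_1}v(x)}{v(x)}-\eps(\mu^++2)\Big). \]
We add \eqref{parallel} for $i\ge2$, and average \eqref{subtract} over $\Xi'=\Xi_\pm$. This gives
\[ g(y)-g(x)\le-Lr^\gamma w(x)\big((1-\eps)(\mu^+-\eps)+\eps(\mu^++2)\big), \]
which implies \eqref{goal}.

\textit{Step 4. The case $\abs p>\theta$.} Up to a sign, some vector $\xi=\xi_j$ satisfies $\theta r/\sqrt k\le t:=\langle z,\xi\rangle\le r$. Then
\[ \abs{z-t\xi}^\gamma\le(1-c_1)r^\gamma,\qquad c_1:=1-(1-\theta^2/k)^{\gamma/2}>0. \]
As $\gamma<1$, we can fix an integer $n\ge2$ with $(n-1)c_1\inf_\Omega w\ge(n^\gamma+1)\sup w$. On $A=[nt,2nt)$ consider the cyclic shift
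\[ \sigma(\tau)=\begin{cases}\tau+(n-1)t&\text{if }nt\le\tau<(n+1)t\\ \tau-t&\text{if }(n+1)t\le\tau<2nt.\end{cases} \]
It preserves the Lebesgue measure on $A$. With $\alpha=C_s(2nt)^{-1-2s}$, the measure $\nu-\alpha\chi_A\,d\tau$ is nonnegative. We integrate \eqref{max} against this measure with $(x',y')=(x+\tau\xi,y+\tau\xi)$, and against $\alpha\chi_A\,d\tau$ with $(x',y')=(x+\tau\xi,y+\sigma(\tau)\xi)$. Adding the results,
\begin{multline*}
\I_\xi u(x)-\I_\xi u(y)\le Lr^\gamma\I_\xi w(x)\\+L\alpha\int_Aw(x+\tau\xi)\big(\abs{z+(\sigma(\tau)-\tau)\xi}^\gamma-r^\gamma\big)d\tau.
\end{multline*}
We may assume $2nr<d(x)$, so that $x+\tau\xi\in\Omega$ for $\tau\in A$. The last integral is then at most
\[ tr^\gamma\big(n^\gamma\sup w-(n-1)c_1\inf\nolimits_\Omega w\big)\le-tr^\gamma w(x). \]
We add the first inequality of \eqref{parallel} for $i\ne j$, and use $\I_\Xi w(x)\le0$ and \eqref{subtract} with $\Xi'=\Xi$. Since $t\le r$, we find
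\[ g(y)-g(x)\le-C_s(2n)^{-1-2s}r^{-2s}\,Lw(x)r^\gamma. \]
For small $r$ this implies \eqref{goal}.
\end{proof}

\section{Existence of a principal eigenfunction}\label{sec:existence}
We can now prove our existence theorem.

\begin{theorem}\label{main}
Let $s\in(0,1)$ and $1\le k\le N$. Let $\Omega$ be a bounded domain satisfying one of the following conditions:
\begin{enumerate}
\item[(i)] $\Omega$ is convex and \eqref{G} holds;
\item[(ii)] $k<N$, $\Omega$ is $C^2$ and $\kappa_1+\dots+\kappa_k>0$ on $\partial\Omega$;
\item[(iii)] $k=N$ and $\Omega$ satisfies the exterior corkscrew condition.
\end{enumerate}
Then \eqref{eigen} has a solution $\psi\in C^{0,\gamma}(\R^N)$ for some $\gamma>0$, and $\I_k^++\mu$ satisfies the maximum principle if and only if $\mu<\mu_k^+(\Omega)$.

If $\Omega$ is convex and $\partial\Omega$ contains no convex set of dimension $k$, in particular if $\Omega$ is strictly convex, one can take $\gamma=s$. No solution of \eqref{eigen} belongs to $C^{0,\gamma}(\R^N)$ with $\gamma>s$.
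\end{theorem}
\begin{proof}
By Propositions \ref{bconvex}, \ref{bcurv} and \ref{bN}, $\Omega$ admits barriers of an exponent $\gamma$ as in the statement. We follow the approximation scheme of \cite[Section 8]{BGS}, with Theorem \ref{key} in place of compactness. Write $\mu^+=\mu_k^+(\Omega)$, and fix $f\in C_c^\infty(\Omega)$ with $\chi_K\le f\le1$.

\textit{Step 1. Solutions below the principal eigenvalue.} Let $0<\mu<\mu^+$. Set $u_0=0$ and define $u_{j+1}\in C_0(\Omega)$ by
\[ \I_k^+u_{j+1}=-f-\mu u_j\quad\text{in }\Omega. \]
This is possible by (F2): if $0\le u_j\le C_jb_0$, then $0$ is a subsolution and, by \eqref{b3}, a multiple of $b_0$ is a supersolution. By (F1) the sequence is nondecreasing. Take $v$ from Lemma \ref{super} for some $\mu'\in(\mu,\mu^+)$, normalized so that $(\mu'-\mu)v\ge1$ in $\Omega$. Induction and (F1) give $u_j\le v$. Thus $M_\mu:=\sup_j\norm{u_j}_\infty<+\infty$.

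Outside the support of $f$ we have $\I_k^+u_j+\mu u_j\ge0$. By Remark \ref{ratio}, for $\eta>0$ the maximum of $u_j/b_\eta$ is attained in the support of $f$. Using \eqref{b1} and letting $\eta\to0$, we get $u_j\le CM_\mu d^\gamma$. Here and below, $C$ is independent of $j$ and $\mu$. Theorem \ref{key} now gives
\[ [u_{j+1}]\le\max\big\{\Lambda^{-1}([f]+\mu[u_j]),\,CM_\mu\big\}, \]
and by induction
\begin{equation}\label{uniform}
[u_j]\le\max\Big\{\frac{[f]}{\Lambda-\mu^+},\,CM_\mu\Big\}.
\end{equation}
So $u_j$ converges uniformly to a nonnegative solution $u^\mu\in C_0(\Omega)$ of $\I_k^+u^\mu+\mu u^\mu=-f$. It satisfies \eqref{uniform} and $\norm{u^\mu}_\infty=M_\mu$.

\textit{Step 2. $M_\mu\to+\infty$ as $\mu\uparrow\mu^+$.} Suppose that $M_\mu$ stays bounded along a sequence. By \eqref{b3}, the function $V=u^\mu+\lambda^{-1}b_{d_0}$ satisfies
\[ \I_k^+V+\mu V\le-\lambda^{-1}(\lambda-\mu^+)b_{d_0}\le-cV\quad\text{in }\Omega, \]
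with $c>0$ independent of $\mu$ along this sequence. Hence $\mu+c\le\mu^+$, which is false for $\mu$ close to $\mu^+$.

\textit{Step 3. Conclusion.} By \eqref{uniform}, the functions $u^\mu/M_\mu$ are bounded in $C^{0,\gamma}(\R^N)$ as $\mu\uparrow\mu^+$. A subsequence converges uniformly to a nonnegative $\psi\in C_0(\Omega)\cap C^{0,\gamma}(\R^N)$ with $\norm\psi_\infty=1$. By (F2) and (F3), $\psi$ solves \eqref{eigen}.

The maximum principle holds for $\mu<\mu^+$ by Lemma \ref{super} and (F4), and $\psi$ violates it for $\mu\ge\mu^+$. Finally, (F3) in a ball of $\Omega$ which touches $\partial\Omega$ excludes any H\"older exponent larger than $s$.
\end{proof}

\section{Necessary conditions}\label{sec:necessary}
We first show that \eqref{G} cannot be weakened.

\begin{theorem}\label{iff}
Let $s\in(0,1)$, $1\le k\le N$, and let $\Omega$ be a bounded convex domain. The equation $\I_k^+\psi+\mu\psi=0$ in $\Omega$ has, for some $\mu\in\R$, a solution $\psi\in C_0(\Omega)$ which is positive in $\Omega$ if and only if \eqref{G} holds. In that case $\mu=\mu_k^+(\Omega)$.
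\end{theorem}
\begin{proof}
Sufficiency is part of Theorem \ref{main}. Conversely, let $\psi$ be such a solution. The definition of $\mu_k^+(\Omega)$ and (F4) show that its eigenvalue is $\mu_k^+(\Omega)$.

Suppose that \eqref{G} fails, and choose a compact convex $F\subset\partial\Omega$ of least dimension $m\ge k$ such that $\mu_F:=\mu_k^+(F)\le\mu_k^+(\Omega)$. Then $\I_k^+\psi+\mu_F\psi\le0$ in $\Omega$. We will show that $\psi$ cannot vanish on $F$.

Identify the affine hull of $F$ with $\R^m$. Let $\omega$ be the relative interior of $F$, with $0\in\omega$, and let $d_\omega$ be the distance from $\R^m\setminus\omega$. By the minimality of $m$, the domain $\omega$ satisfies \eqref{G}. So it admits barriers, of some exponent $\gamma$ and with some constant $d_0$, and it has an eigenfunction $\phi\in C^{0,\gamma}(\R^m)$, positive in $\omega$, with eigenvalue $\mu_F$.

The set $F$ lies in a supporting hyperplane of $\Omega$. On the affine hull of $F$ and a point of $\Omega$ we use Euclidean coordinates $(x,t)\in\R^m\times\R$, with $t>0$ at that point. By convexity there is $c>0$ such that
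\begin{equation}\label{cone}
(x,t)\in\Omega\quad\text{whenever }0<t<c\,d_\omega(x).
\end{equation}

\textit{Step 1.} There are $r,c,C>0$ such that for each $x_0\in\omega$ we can find $W\in\mathcal P(\omega)$, with $c\le W\le C$ in $\omega$, satisfying $\I_k^+W+\mu_FW\le-c$ strongly in
\[ E=\{x\in\omega\colon d_\omega(x)<d_0/4\ \text{ or }\ \abs{x-x_0}<r\}. \]
Indeed, let $b=b_{d_0}$ be the normalized barrier of $\omega$, and let $r<d_0/8$. If $d_\omega(x_0)\le d_0/2$, take $W=b$. Otherwise take $W=b+(\mu_F+1)T_r(\cdot-x_0)$. By \eqref{torsion} and \eqref{b3}, $\I_k^+W+\mu_FW$ is at most $-1+Cr^{2s}$ in $B_r(x_0)$, and at most $-(\lambda-\mu_F)\inf_\omega b+Cr^{2s}$ where $0<d_\omega<d_0/4$. It remains to fix $r$ small.

\textit{Step 2.} Let $R=2\operatorname{diam}F$, $q(x)=R^2-\abs x^2$ and $K'=\{d_\omega\ge d_0/8\}$. For a small $\sigma_0>0$ set $\sigma_j=\sigma_0(1+r^2/(4R^2))^{-j}$ and
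\[ \alpha_j=\min\Big\{\frac{\psi(x,t)}{\phi(x)}\colon x\in K',\ \sigma_jq(x)\le t\le2\sigma_0R^2\Big\}. \]
By \eqref{cone}, $\alpha_j>0$. Since $\psi$ is continuous and vanishes on $F$, $\alpha_j\to0$. We claim that
\begin{equation}\label{iteration}
\alpha_{j+1}\ge(1-C\sigma_j^\gamma)\alpha_j,
\end{equation}
with $C$ independent of $j$ and of the small number $\sigma_0$. As $\sum_j\sigma_j^\gamma\le C\sigma_0^\gamma$, this yields $\inf_j\alpha_j>0$, the desired contradiction.

\textit{Step 3. Proof of \eqref{iteration}.} Fix $x_0\in K'$ and $\sigma\in[\sigma_{j+1},\sigma_j]$. The tangent plane to the graph of $\sigma q$ at $x_0$ is
\[ t=\sigma\big(q(x)+\abs{x-x_0}^2\big). \]
Its slope is $O(\sigma)$. Hence there is an isometry $\iota(x)=(X(x),H(x))$ of $\R^m$ onto it such that $X(x_0)=x_0$ and $\abs{X(x)-x}\le C\sigma^2$ on $F$. On $F$ we have $0<H<2\sigma R^2$. By \eqref{cone}, there is a constant $C_1$ such that $\iota$ maps $\{d_\omega\ge C_1\sigma\}$ into $\Omega$. We claim that
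\begin{equation}\label{outside}
\alpha_j\phi-\psi\circ\iota\le C\alpha_j\sigma^\gamma\quad\text{in }\{0<d_\omega<C_1\sigma\}\cup(\omega\setminus E).
\end{equation}
In the first set this follows from $\phi\le Cd_\omega^\gamma$. If $x\in\omega\setminus E$, then $X(x)\in K'$ and $\abs{X(x)-x_0}\ge r/2$, so that
\[ H(x)\ge\sigma\Big(1+\frac{r^2}{4R^2}\Big)q(X(x))\ge\sigma_jq(X(x)). \]
Therefore $\psi(\iota(x))\ge\alpha_j\phi(X(x))\ge\alpha_j\phi(x)-C\alpha_j\sigma^\gamma$, and \eqref{outside} is proved.

By Lemma \ref{moll}, for small $\rho$ the function $h=(J_\rho\psi)\circ\iota$ satisfies $\I_k^+h+\mu_Fh\le0$ in $\{d_\omega\ge C_1\sigma\}$. If the supremum of $(\alpha_j\phi-h)/W$ over $\omega$ is positive, it is attained, because $\phi$ vanishes on $\partial\omega$. By Remark \ref{ratio}, it is attained in the set appearing in \eqref{outside}. Letting $\rho\to0$, we conclude that \eqref{outside} holds in all of $\omega$, with a larger $C$. Since $\min_{K'}\phi>0$, evaluating at $x_0$ gives
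\[ \psi(x_0,\sigma q(x_0))\ge(1-C\sigma_j^\gamma)\alpha_j\phi(x_0). \]
As $x_0$ and $\sigma$ are arbitrary, \eqref{iteration} follows.
\end{proof}

For nonconvex domains we use a quantitative minimum principle.

\begin{lemma}\label{lower}
Let $\psi$ solve \eqref{eigen}, let $S\subset\Omega$ be compact, let $a>0$, and let $\zeta\in C^2(\R^N)$ have bounded derivatives and values in $[0,1]$. Assume that through each point of $S\cap\{\zeta>0\}$ pass $k$ orthogonal lines such that $\zeta$ vanishes at their points outside $S$, and such that one of them meets $\{\psi\ge a\}$ in a set of length at least $a$. Then $\psi\ge c\,\zeta$ on $S$, where $c>0$ depends only on $a,D,k,s$ and a bound for $\norm\zeta_{C^2}$.
\end{lemma}
\begin{proof}
Let $h=J_\rho\psi$, with $\rho$ so small that $\abs{h-\psi}\le a/2$ and $\I_k^+h\le0$ on $S$. Since $h>0$ on $S$, the ratio $h/\zeta$ attains its minimum $\alpha$ over $S\cap\{\zeta>0\}$ at some $x$. The function $h-\alpha\zeta$ vanishes at $x$ and is nonnegative on the $k$ lines through $x$. Let $\Xi$ be the frame of their directions. If $\alpha\le a/4$, then
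\[ 0\ge\I_\Xi h(x)\ge\tfrac14C_sD^{-1-2s}a^2-C\alpha\norm\zeta_{C^2}. \]
This bounds $\alpha$ from below, and we let $\rho\to0$.
\end{proof}

\begin{theorem}
Let $\Omega$ be a bounded domain and $s\in(0,1)$.
\begin{enumerate}
\item[(i)] For $k=1$, problem \eqref{eigen} is solvable if and only if $\Omega$ is convex and satisfies \eqref{G}.
\item[(ii)] If $k<N$, $\Omega$ is $C^2$ and \eqref{eigen} is solvable, then $\kappa_1+\dots+\kappa_k\ge0$ on $\partial\Omega$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) By Theorem \ref{iff}, we only have to show that the existence of $\psi$ implies convexity. The set of pairs $(x,y)\in\Omega\times\Omega$ with $[x,y]\subset\Omega$ is nonempty and open, so it suffices to show that it is relatively closed. Let $[x_j,y_j]\subset\Omega$, with $x_j\to x\in\Omega$, $y_j\to y\in\Omega$ and $x\ne y$. Let $S$ be the segment $[x_j,y_j]$ prolonged at both ends by a small fixed length. Let $\zeta$ be a cut-off function of the coordinate along $S$, equal to $1$ on $[x_j,y_j]$ and to $0$ on the rest of the line outside $S$. Since $\psi$ is bounded away from zero near $x$, Lemma \ref{lower} gives $\psi\ge c$ on $[x_j,y_j]$ for large $j$, with $c$ independent of $j$. Hence $\psi\ge c$ on $[x,y]$, and $[x,y]\subset\Omega$.

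(ii) Suppose that $\kappa_1+\dots+\kappa_k<0$ at $x_0\in\partial\Omega$, and let $\varrho$ be the signed distance, positive in $\Omega$. For $x$ near $x_0$, there is a $k$-dimensional subspace orthogonal to $D\varrho(x)$ on which the trace of $D^2\varrho(x)$ exceeds a positive constant. Choose an orthonormal basis $\{\xi_i\}$ of it in which all the diagonal entries of $D^2\varrho(x)$ are equal. Then, for some $r,c>0$,
\[ \varrho(x+\tau\xi_i)\ge\varrho(x)+c\tau^2\quad\text{for }x\in B_r(x_0),\ \abs\tau\le2r. \]
Fix a cut-off function $\zeta$ supported in $B_r(x_0)$, with $\zeta(x_0)=1$. Lemma \ref{lower} applies to $S=\overline{B_r(x_0)}\cap\{\varrho\ge t\}$ for all small $t>0$. The constant $a$ is independent of $t$, since $\varrho(x+\tau\xi_i)\ge cr^2$ for $r\le\tau\le2r$. Letting $t\to0$ we get $\psi(x_0)>0$, a contradiction.
\end{proof}

\section{An example of nonexistence}\label{sec:ball}
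Let $B^m$ be the unit ball of $\R^m$. The example is a consequence of the following fact.

\begin{proposition}\label{ball}
For all $N\ge k$ one has $\mu_k^+(B^N)=\mu_k^+(B^k)$.
\end{proposition}
\begin{proof}
The inequality $\le$ follows from Lemma \ref{faces}(ii) and scaling. We prove the opposite one.

\textit{Step 1.} We work in $\R^k$. Let $f\ge0$ be continuous, radial and nonincreasing. For $0<R\le1$ let $U_R\in C_0(B_R)$ solve $\I_k^+U_R=-f$ in $B_R=B_R(0)$, and put $U_0=0$. By (F1), (F2) and scaling, $U_R$ exists, is radial, and depends continuously on $R$. For $0\le c\le f(0)$ define
\[ R(c)=\max\{R\in[0,1]\colon U_R\ge cT_R\},\qquad V_c=U_{R(c)}-cT_{R(c)}\ge0. \]
The function $R(c)$ is nonincreasing, $V_0=U_1$ and $V_{f(0)}=0$. We claim that
\begin{equation}\label{repr}
U_1=\int_0^{f(0)}T_{R(c)}\,dc.
\end{equation}

We first show that every radial nonnegative $Z\in C_0(B_1)$ with $\I_k^+Z\ge c-f$ in $\{Z>0\}$ satisfies $Z\le V_c$. Let $Z\not\equiv0$, let $B_R$ be the smallest ball outside which $Z$ vanishes, and let
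\[ S(x)=\sup_{0<t\le1}t^{2s}Z(x/t). \]
Then $S\in C_0(B_R)$, and $S>0$ in $B_R\setminus\{0\}$. Since $f$ is nonincreasing, $\I_k^+S\ge c-f$ where $S>0$. This also holds at the origin if $S(0)=0$, since then $S$ has a global minimum there and $c\le f(0)$. By (F1), $0\le S\le U_R-cT_R$, whence $R\le R(c)$. A second application of (F1) in $B_R$ gives $Z\le S\le V_c$.

For $c<c'$, we apply this to $V_{c'}+(c'-c)T_{R(c')}$ at level $c$, and to $(V_c-(c'-c)T_{R(c)})_+$ at level $c'$. We obtain
\[ (c'-c)T_{R(c')}\le V_c-V_{c'}\le(c'-c)T_{R(c)}, \]
and \eqref{repr} follows by taking Riemann sums.

\textit{Step 2.} In any dimension, $\I_\xi T_R(x)$ is constant for $\abs x<R$, while for $\abs x>R$
\[ \I_\xi T_R(x)=c_{k,s}\int_0^{+\infty}\big(R^2-\abs x^2+2\tau\abs{\langle x,\xi\rangle}-\tau^2\big)_+^s\,d\nu. \]
So, for fixed $\abs x$, it is a nondecreasing function of $\abs{\langle x,\xi\rangle}$. Moreover, splitting the integral at $\tau=\frac12\big|\abs x-R\big|$, and using the bound on $D^2T_R$ for smaller $\tau$ and the $C^{0,s}$ bound for larger $\tau$, we get
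\[ \int_0^{+\infty}\abs{\delta(T_R,x,\tau\xi)}\,d\nu\le CR^s\big|\abs x-R\big|^{-s}. \]
The right hand side is bounded in $L^1(B_1)$ for $R\le1$. By Fubini's theorem, on functions of the form \eqref{repr} the operator $\I_\xi$ can be computed almost everywhere under the integral sign, and it commutes with mollification.

\textit{Step 3.} Let $0<\mu<\mu_k^+(B^k)$ and $u_0=0$. Let $u_{j+1}\in C_0(B^k)$ solve $\I_k^+u_{j+1}=-1-\mu u_j$ in $B^k$. As in the proof of Theorem \ref{main}, $u_j$ increases to a bounded function $u\ge T_1$. By induction, each $u_j$ has the form \eqref{repr}, and so is radially nonincreasing. By Lemma \ref{moll} and Step 2, for each frame $\Xi$ of $\R^k$ we have $\I_\Xi u_{j+1}\le-\mu u_j$ almost everywhere in $B^k$.

Extend these functions radially to $\R^N$. Given a frame $\Xi$ of $\R^N$, let $\pi$ be the orthogonal projection onto its span, and let $x^*=\abs x\,\pi x/\abs{\pi x}$. Then $\abs{\langle x,\xi_i\rangle}\le\abs{\langle x^*,\xi_i\rangle}$, and null sets of the span have null preimage under $x\mapsto x^*$. By Step 2,
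\[ \I_\Xi u_{j+1}(x)\le\I_\Xi u_{j+1}(x^*)\le-\mu u_j(x)\quad\text{for almost every }x\in B^N. \]
Mollifying and letting $j\to\infty$, we get $\I_k^+J_\rho u+\mu J_\rho u\le0$ in $(1-\rho)B^N$. Hence $\mu\le(1-\rho)^{-2s}\mu_k^+(B^N)$, and we let $\rho\to0$ and $\mu\uparrow\mu_k^+(B^k)$.
\end{proof}

\begin{corollary}\label{half}
Let $s\in(0,1)$. Problem \eqref{eigen} is solvable in every bounded convex domain of $\R^N$ if and only if $k=N$. For $k<N$, the half ball $\Omega=B^N\cap\{x_N>0\}$ has no positive eigenfunction in $C_0(\Omega)$, for any eigenvalue.
\end{corollary}
\begin{proof}
For $k=N$ we apply Theorem \ref{main}. For $k<N$, the boundary of the half ball contains a closed unit ball $F$ of dimension $k$. By Proposition \ref{ball}, $\mu_k^+(F)=\mu_k^+(B^N)\le\mu_k^+(\Omega)$. So \eqref{G} fails, and Theorem \ref{iff} applies.
\end{proof}

\end{document}
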